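\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newcommand{\MA}{\mathcal{A}}
\newcommand{\MB}{\mathcal{B}}
\newcommand{\MP}{\mathcal{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cyc}{\operatorname{Cyc}}
\newcommand{\Lag}{\operatorname{Lag}_d}
\newtheorem{theoreme}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\title{Morphisms of pre-Calabi-Yau categories and Lagrangian spans of cyclic $A_\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
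M. Boucrot attached a span of $A_\infty$-morphisms to every pre-Calabi-Yau morphism. We determine the image of her functor. For Hom-finite categories, it is an equivalence onto a category of Lagrangian spans between cyclic $A_\infty$-categories. We then show that the span of a morphism is isomorphic to a span of cyclic morphisms exactly when the morphism is strict up to isotopies. This can fail, but every span becomes cyclic once an explicit acyclic factor is added to its source. The results hold in any characteristic other than $2$.
\end{abstract}

\tableofcontents

\section{Introduction}

A $d$-pre-Calabi-Yau structure on a graded quiver $\MA$ is a noncommutative counterpart of a shifted Poisson structure. M. Kontsevich, A. Takeda and Y. Vlassopoulos show in \cite{ktv} that, in finite dimension, it amounts to a cyclic $A_\infty$-structure on $\MA\oplus\MA^*[d-1]$ that restricts to $\MA$. They interpret $\MA$ as a noncommutative Lagrangian. We write $A=\MA[1]$, $A^\vee=\MA^*[d]$ and $\partial A=A\oplus A^\vee$.

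Pre-Calabi-Yau morphisms are defined in \cite{ktv,lv} by sums over planar diagrams, and in general they do not induce maps $\partial A\to\partial B$. D. Fern\'andez and E. Herscovich attach in \cite{fh} a span of strict cyclic morphisms to a morphism of double Poisson dg algebras. M. Boucrot extends this in \cite{bou}: any pre-Calabi-Yau morphism $\Phi:A\to B$ gives a span of $A_\infty$-morphisms
\[
\MP(\Phi):\qquad \partial A\xleftarrow{\ \varphi_A\ }A\oplus B^\vee\xrightarrow{\ \varphi_B\ }\partial B,
\]
and $\MP$ is a functor to a partial category. She proves that the legs are cyclic when $\Phi$ is strict, and that the apex is almost cyclic when $\Phi$ satisfies a further equation, called goodness. In \cite{bou-htpy} she shows that $\MP$ sends homotopic morphisms to spans with weakly homotopic legs.

This leaves two questions: which spans come from morphisms, and can cyclicity be obtained for all morphisms? We answer both. We call a span \emph{Lagrangian} if the two bilinear forms have the same pullback to the apex, and the preimage of $B$ is transverse and maps isomorphically onto $A$ (Definition \ref{def:lag}). \emph{Tameness} is a condition on degrees (Definition \ref{def:finite}).

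\begin{theoreme}\label{thm:1}
Let $A$ and $B$ be $d$-pre-Calabi-Yau categories.
\begin{enumerate}
\item[(i)] $\MP$ is a bijection from the $d$-pre-Calabi-Yau morphisms $A\to B$ to the isomorphism classes of tame Lagrangian spans from $\partial A$ to $\partial B$. Tameness is automatic if the morphism spaces of $B$ are all bounded below, or all bounded above, whatever their dimensions.
\item[(ii)] These spans always compose, by fibre product, and $\MP$ preserves composition.
\item[(iii)] On Hom-finite categories, $\MP$ is an equivalence onto the category $\Lag$ of cyclic $A_\infty$-categories with a Lagrangian embedding, and Lagrangian spans.
\end{enumerate}
\end{theoreme}

A span is \emph{cyclic} if its apex is almost cyclic and both legs are cyclic morphisms. One would like $\MP(\Phi)$ to be cyclic for every $\Phi$, at least up to isomorphism. The next result says exactly when it is. Here $B_{\Phi_0}$ is the pullback of $B$ to the objects of $A$.

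\begin{theoreme}\label{thm:2}
The span $\MP(\Phi)$ is isomorphic to a cyclic span if and only if $\Phi:A\to B_{\Phi_0}$ becomes strict after composition with an isotopy of $A$ and an isotopy of $B_{\Phi_0}$. There is a morphism between one-dimensional algebras for which this fails, and whose span admits neither a morphism to a cyclic span nor a quasi-isomorphism from one.
\end{theoreme}

So changing the apex is not enough. It is enough to enlarge $\partial A$ as well.

\begin{theoreme}\label{thm:3}
Let $\Phi:A\to B$ be any $d$-pre-Calabi-Yau morphism.
\begin{enumerate}
\item[(i)] There are an acyclic almost cyclic $A_\infty$-category $Z$, a cyclic span $\partial A\oplus Z\leftarrow L'\to\partial B$ and a quasi-isomorphism $A\oplus B^\vee\to L'$ that commutes with the maps to $\partial A$ and to $\partial B$.
\item[(ii)] If $A$ and $B$ are Hom-finite, then $\Phi=\Pi\circ J$, where $C$ is Hom-finite, $J:A\to C$ is an injective quasi-isomorphism and $\Pi:C\to B$ is strict and surjective on morphism spaces. The span in (i) is isomorphic to $\MP(\Pi)$ through a cyclic isomorphism $\partial A\oplus Z\cong\partial C$.
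\end{enumerate}
\end{theoreme}

Theorem \ref{thm:1} is modelled on commutative geometry. Our Lagrangian spans are analogues of the symplectic micromorphisms of A. Cattaneo, B. Dherin and A. Weinstein \cite{cdw}. Reading a morphism as a generating function that solves a Hamilton--Jacobi equation is the idea behind Th. Voronov's thick morphisms \cite{vor}. For the dictionary between cyclic structures and noncommutative $2$-forms, see \cite{kaj,cl}.

Strictification and factorization of $A_\infty$-morphisms are classical \cite{lh}. In characteristic zero, E. Hoffbeck, J. Leray and B. Vallette \cite{hlv} describe $\infty$-morphisms over properads by zig-zags of strict morphisms, using model categories, and this applies to pre-Calabi-Yau algebras \cite{lv}. In characteristic zero the factorization in Theorem \ref{thm:3}(ii) should be seen as a variant of their results. Our construction is explicit and also works in positive characteristic, where invariants of cyclic groups are not exact.

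The article is organized as follows. Section \ref{sec:not} fixes notation. Section \ref{sec:ainf} contains what we need on $A_\infty$-categories, and Section \ref{sec:pcy} rewrites pre-Calabi-Yau structures and morphisms as cyclic forms. The theorems are proved in Section \ref{sec:main}: Theorem \ref{thm:1} in Subsections \ref{sub:lag} and \ref{sub:fin}, Theorem \ref{thm:2} in Subsection \ref{sub:cyc} and Theorem \ref{thm:3} in Subsection \ref{sub:gen}.

\section{Notations and conventions}\label{sec:not}

We fix $d\in\mathbb Z$ and a field $\kk$ of characteristic different from $2$. Gradings are cohomological, signs follow the Koszul rule, and duals are graded duals. A graded quiver $V$ has a set of objects and graded morphism spaces ${}_xV_y$. Kernels, direct sums, injectivity and surjectivity are taken in each morphism space. If $\Phi_0$ maps a set to the objects of $V$, then $V_{\Phi_0}$ is the quiver with morphism spaces ${}_{\Phi_0(x)}V_{\Phi_0(y)}$.

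A \textbf{word} is a tensor $v_1\cdots v_n$ of homogeneous letters $v_i\in{}_{x_{i-1}}V_{x_i}$. It is \textbf{closed} if $x_0=x_n$. The words of length $n\ge1$ span $TV$. On closed words we put
\[
t(v_1\cdots v_n)=(-1)^{|v_1|(|v_2|+\dots+|v_n|)}v_2\cdots v_nv_1 .
\]
A \textbf{form} $S$ on $V$ is a homogeneous linear functional on closed words that vanishes in length $1$. Its component of length $n$ is $S^{(n)}$. It is \textbf{cyclic} if $St=S$. A \textbf{bilinear form} is a form $\Gamma$ of degree $d+1$, concentrated in length $2$, with $\Gamma t=-\Gamma$.

A \textbf{formal map} $f:V\to W$ consists of a map $f_0$ on objects and a linear map $f:TV\to W_{f_0}$ of degree $0$, with components $f_n$. It is \textbf{strict} if $f_n=0$ for $n\geq2$. It induces the morphism of tensor cocategories $\hat f:TV\to TW$, and formal maps compose by $g\circ f=g\hat f$. A formal map is invertible if and only if $f_0$ and $f_1$ are. Forms pull back by $f^*S=S\hat f$. For a bilinear form, this reads
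\[
(f^*\Gamma)(v_1\cdots v_n)=\sum_{i=1}^{n-1}\Gamma\big(f(v_1\cdots v_i),f(v_{i+1}\cdots v_n)\big).
\]
A linear map $m:TV\to V$ of degree $1$ induces the coderivation
\[
\hat m(w)=\sum_{w=u''uu'}(-1)^{|u''|}u''m(u)u',
\]
where $u$ is nonempty and $u',u''$ may be empty.

\section{$A_\infty$-categories}\label{sec:ainf}

In this section we recall the definitions and prove two lemmas on formal maps. We always describe an $A_\infty$-category by its shifted quiver, and we do not require units.

\begin{definition}
An \textbf{$A_\infty$-structure} on $X$ is a map $m:TX\to X$ of degree $1$ with $m\hat m=0$. An \textbf{$A_\infty$-morphism} is a formal map with $f\hat m=m\hat f$. It is a \textbf{quasi-isomorphism} if $f_0$ is bijective and $f_1$ is a quasi-isomorphism of complexes.

The structure is \textbf{almost cyclic} for a bilinear form $\Gamma$ if $\Gamma\hat m=0$. Equivalently, the form $H(uv)=\Gamma(m(u),v)$, where $v$ is a letter, is cyclic. The structure is \textbf{cyclic} if moreover $\Gamma$ is nondegenerate. A morphism $f:X\to Y$ is \textbf{cyclic} if $f^*\Gamma_Y=\Gamma_X$, as in \cite{kaj,bou}.
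\end{definition}

An $A_\infty$-structure can be transported along any invertible formal map. If that map preserves $\Gamma$, almost cyclicity is preserved.

\begin{definition}
A \textbf{span} is a diagram of $A_\infty$-morphisms $X\xleftarrow{f}L\xrightarrow{g}Y$. A morphism of spans from $X$ to $Y$ is an $A_\infty$-morphism of apices that commutes with the legs. If $X$ and $Y$ are almost cyclic, the span is \textbf{isotropic} if $f^*\Gamma_X=g^*\Gamma_Y$. We then denote this form by $\omega$. The span is \textbf{cyclic} if moreover $\omega$ is concentrated in length $2$.
\end{definition}

In an isotropic span we have $\omega\hat m_L=\Gamma_X\hat m_X\hat f=0$. Hence a cyclic span is the same as a span of cyclic morphisms with almost cyclic apex.

Given formal maps $f:M\to Y$ and $g:N\to Y$, let $P$ be the quiver whose objects are the pairs $(x,y)$ with $f_0(x)=g_0(y)$, and whose morphism spaces are the direct sums of those of $M$ and $N$. Let $p_M,p_N$ be the projections and put $h=f\hat p_M-g\hat p_N$. We call $f$ and $g$ \textbf{transverse} if $h_1$ is surjective.

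\begin{lemma}\label{lem:fibre}
Transverse $A_\infty$-morphisms have a fibre product $M\times_YN$, with underlying quiver $\ker h_1$. It is also their fibre product as formal maps.
\end{lemma}
\begin{proof}
Choose a linear retraction $\rho$ of $P$ onto $K=\ker h_1$. Then $(\rho,h):P\to K\oplus Y_{h_0}$ is invertible. Let $j:K\to P$ be the restriction of its inverse. A formal map $u$ into $P$ satisfies $h\hat u=0$ if and only if it factors through $j$, and the factorization is unique. So $K$ is the fibre product of the formal maps. For the product structure $m_P$ we have
\[
h\hat m_P\hat j=m_Y\hat f\hat p_M\hat j-m_Y\hat g\hat p_N\hat j=0 .
\]
Thus $K$ is an $A_\infty$-subcategory once $m_P$ is transported along $(\rho,h)$. An $A_\infty$-morphism into $P$ with values in $K$ is then an $A_\infty$-morphism into $K$.
\end{proof}

The next lemma will give the obstruction in Theorem \ref{thm:2}.

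\begin{lemma}\label{lem:obs}
Let $\gamma$ be a bilinear form on $L$ with radical $N$, and let $\psi:L\to L$ be a formal map with $\psi_0=\id$ and $\psi_1=\id$. Put $\Sigma(uv)=\gamma(\psi(u),v)$ for $v$ a letter. Let $n\geq3$, and suppose that $\psi^*\gamma$ vanishes in lengths $3,\dots,n-1$. Then $\psi^*\gamma=\Sigma-\Sigma t$ on the closed words of length $n$ that have a letter in $N$.
\end{lemma}
\begin{proof}
Call a word degenerate if it has a letter in $N$. Let $2\le k\le n-1$, and assume that $\psi_i$ sends degenerate words into $N$ for all $i<k$. This is true for $k=2$. On a degenerate closed word of length $k+1$, the terms $\gamma(\psi_i\otimes\psi_{k+1-i})$ with $2\le i\le k-1$ vanish. The two remaining terms give $\psi^*\gamma=\Sigma-\Sigma t$.

If $k+1=n$, we are done. Otherwise $\Sigma$ is invariant under $t$ on these words. It vanishes when the last letter is in $N$, so it vanishes on all of them. Hence $\psi_k$ sends degenerate words into $N$, and we continue with $k+1$.
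\end{proof}

\begin{example}\label{ex:E}
Let $E$ be the graded algebra of endomorphisms of $\kk\oplus\kk[-1]$. It has a basis formed by the projectors $e_0,e_1$ and elements $\eta,\epsilon$ of degrees $1,-1$, with $\epsilon\eta=e_0$ and $\eta\epsilon=e_1$. The differential $\delta=[\eta,-]$ satisfies
\[
\delta e_0=\eta,\qquad \delta e_1=-\eta,\qquad \delta\epsilon=1,
\]
so $E$ is acyclic. The supertrace, normalized by $\tr e_1=1=-\tr e_0$, is graded symmetric, nondegenerate and zero on boundaries.

The subspaces $I=\langle e_0,e_1,\eta\rangle$ and $D=\langle1,\epsilon\rangle$ are dg subalgebras, with $I\cap D=\kk1$ and $\tr|_D=0$. The coefficients of $e_0$ and $e_1$ are dg algebra maps $\ev_0,\ev_1:I\to\kk$, and $\tr|_I=\ev_1-\ev_0$.

Let $Y$ be almost cyclic. Then $Y\otimes E$ is an $A_\infty$-category, whose operations are $m_n$ tensored with the iterated product, with $\id\otimes\delta$ added to $m_1$. It is acyclic. It is almost cyclic for the form
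\[
(y\otimes e,y'\otimes e')\mapsto(-1)^{|e||y'|}\Gamma_Y(y,y')\tr(ee'),
\]
which is nondegenerate if $\Gamma_Y$ is. This form vanishes on $Y\otimes D$. On $Y\otimes I$ it equals $\ev_1^*\Gamma_Y-\ev_0^*\Gamma_Y$.
\end{example}

\section{Pre-Calabi-Yau categories}\label{sec:pcy}

In this section we transcribe the definitions of \cite{ktv} and \cite[Section 4]{bou}. We pair each output of an operation with a dual letter, so that the operation becomes a form.

\subsection{Finite forms}

The quiver $\partial A=A\oplus A^\vee$ carries the natural bilinear form $\Gamma$. It vanishes on $A$ and on $A^\vee$, and it identifies $A^\vee$ with a shift of the graded dual of $A$. Let $\Phi_0$ be a map from the objects of $A$ to those of $B$, and put $L=A\oplus B^\vee_{\Phi_0}$. Letters in $A$ are called \textbf{inputs} and letters in $B^\vee$ \textbf{outputs}. We write $\pi_A$ and $\pi_{B^\vee}$ for the projections.

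\begin{definition}\label{def:finite}
Let $S$ be a form on $L$. Fixing the objects of a closed word and the positions and values of its inputs leaves a multilinear function of the outputs. We call $S$ \textbf{finite} if each such function is the pairing with an element of the tensor product of the corresponding morphism spaces of $B$. We call $S$ \textbf{tame} if each such function vanishes for all but finitely many tuples of degrees of the outputs. We denote by $\Cyc_{\Phi_0}(A,B)$ the space of finite cyclic forms that vanish on words without outputs.
\end{definition}

An operation with $k$ blocks of inputs and $k$ outputs defines a functional on closed words that end with an output. Invariance under the cyclic group of order $k$ says that this functional extends to a cyclic form. Thus $\Cyc_{\Phi_0}(A,B)$ is the space of cyclically invariant elements of $\operatorname{Multi}^\bullet_{d,\Phi_0}(\MA,\MB)$ in \cite{bou}. As there, an operation with no inputs must have at least two outputs.

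\begin{lemma}\label{lem:tame}
Let $S$ be a cyclic form on $L$. Suppose that, for each word $u$, the functional $f\mapsto S(uf)$ on $B^\vee$ is the pairing with an element of $B$. Then $S$ is finite if and only if it is tame. It is tame if the morphism spaces of $B$ are all bounded below, or all bounded above.
\end{lemma}
\begin{proof}
A finite form is tame. The last assertion holds because the sum of the degrees of the outputs is fixed.

For the converse, fix also the degrees of the outputs. We get a multilinear map $s:U_1^*\times\dots\times U_k^*\to\kk$, where the $U_i$ are vector spaces. By cyclicity, $s$ is evaluation at a vector of $U_i$ whenever all variables but the $i$-th are fixed. We prove by induction on $k$ that $s\in U_1\otimes\dots\otimes U_k$. The case $k=1$ is the hypothesis.

Let $W_i\subseteq U_i$ be the span of these vectors, and renumber so that $W_1$ has the largest dimension. For $f\in U_1^*$, the function $s(f,-)$ is a tensor by induction. It lies in $W_2\otimes\dots\otimes W_k$, since its contractions in all variables but the $i$-th lie in $W_i$. It is zero exactly when $f$ vanishes on $W_1$. Hence $W_1^*$ embeds in $W_2\otimes\dots\otimes W_k$.

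If $W_1$ were infinite dimensional, this would give $\dim W_1^*\le\dim W_1$. But $\dim W^*>\dim W$ for every infinite dimensional space $W$, by the Erd\H{o}s--Kaplansky theorem \cite[Chapter IX]{jac}. So $W_1$ has a finite basis $(w_j)$. Choosing dual functionals $w_j^*\in U_1^*$, we get $s=\sum_jw_j\otimes s(w_j^*,-)$.
\end{proof}

\subsection{Pre-Calabi-Yau structures}

A form $H\in\Cyc_{\id}(A,A)$ of degree $d+2$ determines $m:T\partial A\to\partial A$ by $\Gamma(m(u),v)=H(uv)$. By \cite[Subsection 4.3]{bou}, the necklace Maurer--Cartan equation is equivalent to $m\hat m=0$. We take this as the definition.

\begin{definition}
A \textbf{$d$-pre-Calabi-Yau structure} on $A$ is a form $H_A\in\Cyc_{\id}(A,A)$ of degree $d+2$ whose associated map $m$ is an $A_\infty$-structure. Then $\partial A$ is almost cyclic and $A$ is an $A_\infty$-subcategory.
\end{definition}

\subsection{Pre-Calabi-Yau morphisms}

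A \textbf{premorphism} $\Phi:A\to B$ is a map $\Phi_0$ on objects together with a form $S=S_\Phi\in\Cyc_{\Phi_0}(A,B)$ of degree $d+1$. It determines formal maps $\alpha:L\to A^\vee$ and $\beta:L\to B$ by
\begin{equation}\label{eq:S}
S(uv)=\Gamma(\beta(u),\pi_{B^\vee}v)-\Gamma(\alpha(u),\pi_Av),
\end{equation}
where $v$ is a letter. In the calculus of \cite{bou}, these are the discs whose bold arrow is incoming and outgoing, respectively. By cyclicity,
\begin{equation}\label{eq:rot}
\Gamma(a,\alpha(u))=S(au),\qquad\Gamma(f,\beta(u))=-S(fu)\qquad(a\in A,\ f\in B^\vee).
\end{equation}
The legs of $\MP(\Phi)$ are
\begin{equation}\label{eq:legs}
\varphi_A=\pi_A+\alpha:L\to\partial A,\qquad\varphi_B=\beta+\pi_{B^\vee}:L\to\partial B .
\end{equation}

The \textbf{linear part} of $\Phi$ is $\Phi_1=\beta_1|_A$. Its adjoint is $\Phi_1^\vee=\alpha_1|_{B^\vee}$. The \textbf{remainder} $R_\Phi$ is $S$ minus its component with exactly one input and one output. We call $\Phi$ \textbf{strict} if $R_\Phi=0$.

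Let $H$ be a cyclic form and $\varphi$ a formal map. We define $\varphi^\#H$ by cutting a closed word, viewed on a circle, into arcs in all possible ways, and applying $\varphi$ to each arc. Explicitly, for a letter $v$,
\begin{equation}\label{eq:sharp}
(\varphi^\#H)(wv)=\sum_{w=u''uu'}(-1)^{|u''|(|u|+|u'|+|v|)}H\big(\hat\varphi(u)\,\varphi(u'vu'')\big).
\end{equation}

\begin{definition}
A \textbf{$d$-pre-Calabi-Yau morphism} is a premorphism such that
\begin{equation}\label{eq:HJ}
\varphi_A^\#H_A=\varphi_B^\#H_B .
\end{equation}
\end{definition}

On the left, each output of $H_A$ is joined to an input of a copy of $S$. On the right, each input of $H_B$ is joined to an output of a copy of $S$. These are the multinecklace composition and the pre composition of \cite[Subsection 4.4]{bou}. Note that premorphisms are the morphisms between zero structures.

The composite of $F:A\to B$ and $G:B\to C$ is a sum over planar trees with vertices $S_F$ and $S_G$. Every edge joins an output of an $S_F$ to an input of an $S_G$, and all such outputs and inputs are used. To evaluate the sum on a word ending with an output $h\in C^\vee$, we root each tree at $h$. The other vertices then act by $\beta_F$ and $\alpha_G$. Hence
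\begin{equation}\label{eq:comp}
S_{G\circ F}(uh)=S_G(\hat\xi_G(u)h),
\end{equation}
where the formal maps $\xi_F=\pi_A+q$ and $\xi_G=y+\pi_{C^\vee}$, defined on $A\oplus C^\vee_{G_0F_0}$, solve
\begin{equation}\label{eq:rec}
y=\beta_F\hat\xi_F,\qquad q=\alpha_G\hat\xi_G .
\end{equation}
Since $\alpha_G$ vanishes on $TB$, these equations determine first $q_n$ and then $y_n$ from the components of smaller length. They also show that $q$ vanishes on $TA$.

\begin{lemma}\label{lem:lead}
We have $(G\circ F)_1=G_1F_1$, and $S_{G\circ F}^{(n)}$ depends only on the components of $S_F$ and $S_G$ of length at most $n$. If $R_F$ and $R_G$ vanish in lengths less than $n$, where $n\ge2$, then so does $R_{G\circ F}$, and
\[
R_{G\circ F}^{(n)}=R_F^{(n)}\circ(\id\oplus\, G_1^\vee)^{\otimes n}+R_G^{(n)}\circ(F_1\oplus\id)^{\otimes n}.
\]
\end{lemma}
\begin{proof}
In a tree with $k$ legs, the nonnegative numbers $(\text{valence}-2)$ add up to $k-2$. So all valences are at most $k$. If $n\ge3$, a tree with at most $n$ legs can therefore contain only one remainder. It then has $n$ legs, and its other vertices are linear parts. For $n=2$, the trees with two legs are $G_1F_1$, a vertex $R_F^{(2)}$ joined to two vertices $G_1$, and a single vertex $R_G^{(2)}$.
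\end{proof}

\section{The relation between pre-Calabi-Yau morphisms and Lagrangian spans}\label{sec:main}

\subsection{Lagrangian spans}\label{sub:lag}

\begin{definition}\label{def:lag}
A \textbf{pair} is an almost cyclic $A_\infty$-category $X$ with an $A_\infty$-morphism $\iota_A:A\to X$ that is the identity on objects, has injective linear part and satisfies $\iota_A^*\Gamma=0$. A span $X\xleftarrow{f}L\xrightarrow{g}Y$ between pairs $(X,\iota_A)$ and $(Y,\iota_B)$ is \textbf{Lagrangian} if
\begin{enumerate}
\item[(L1)] it is isotropic;
\item[(L2)] $g$ is transverse to $\iota_B$, and the composite $L\times_YB\to L\to X$ is an isomorphism $L\times_YB\to A$ followed by $\iota_A$.
\end{enumerate}
\end{definition}

A pre-Calabi-Yau category gives the pair $A\subseteq\partial A$. We call a span from $\partial A$ to $\partial B$ \textbf{normal} if its apex has underlying quiver $A\oplus B^\vee_{\Phi_0}$, its legs act on objects by $\id$ and $\Phi_0$, and they have the shape \eqref{eq:legs} for some formal maps $\alpha,\beta$ with values in $A^\vee,B$. Formula \eqref{eq:S} then defines a form $S$, which determines the legs. Put $\chi(v)=1$ for an input and $\chi(v)=0$ for an output.

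\begin{lemma}\label{lem:iso}
A normal span is isotropic if and only if $S$ is cyclic. In that case
\begin{equation}\label{eq:omega}
\omega(v_1\cdots v_n)=\big(\chi(v_1)-\chi(v_n)\big)S(v_1\cdots v_n).
\end{equation}
\end{lemma}
\begin{proof}
Write $S=S_B-S_A$, where $S_A(uv)=\Gamma(\alpha(u),\pi_Av)$ and $S_B(uv)=\Gamma(\beta(u),\pi_{B^\vee}v)$. Since $\Gamma$ vanishes on $A$ and on $A^\vee$, only two terms survive in $\varphi_A^*\Gamma$:
\[
(\varphi_A^*\Gamma)(v_1\cdots v_n)=\Gamma(\alpha(v_1\cdots v_{n-1}),\pi_Av_n)+\Gamma(\pi_Av_1,\alpha(v_2\cdots v_n)).
\]
So $\varphi_A^*\Gamma=S_A-S_At$. In the same way $\varphi_B^*\Gamma=S_B-S_Bt$. Their difference is $S-St$. Formula \eqref{eq:omega} follows from $S_A(v_1\cdots v_n)=-\chi(v_n)S(v_1\cdots v_n)$.
\end{proof}

\begin{lemma}\label{lem:normal}
Every Lagrangian span from $\partial A$ to $\partial B$ is isomorphic to a unique normal span. A normal span satisfies (L2) if and only if $S$ vanishes on words without outputs.
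\end{lemma}
\begin{proof}
Let $(f,g)$ be Lagrangian. By (L2), $f_0$ is bijective, $\pi_{B^\vee}g_1$ is surjective, and $f_1$ maps the kernel of $\pi_{B^\vee}g_1$ isomorphically onto $A$. Put $\Phi_0=g_0f_0^{-1}$. Then the formal map
\[
\theta=\pi_Af+\pi_{B^\vee}g:L\to A\oplus B^\vee_{\Phi_0}
\]
is invertible, and transport along $\theta$ makes the span normal. Any isomorphism onto a normal span must equal $\theta$, which gives uniqueness.

In a normal span, $\varphi_B$ is transverse to $B$, and the fibre product is $A=\ker\pi_{B^\vee}$. The restriction of $\varphi_A$ to it is $\id+\alpha|_{TA}$. So (L2) means that $\alpha|_{TA}=0$.
\end{proof}

We call a Lagrangian span \textbf{tame} if the form $S$ of its normal representative is tame.

\begin{proposition}\label{prop:HJ}
Let $\Phi:A\to B$ be a premorphism between pre-Calabi-Yau categories. Then \eqref{eq:HJ} holds if and only if $L$ has an $A_\infty$-structure for which $\varphi_A$ and $\varphi_B$ are $A_\infty$-morphisms. This structure is unique.
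\end{proposition}
\begin{proof}
Since $\pi_A\varphi_A=\pi_A$ and $\pi_{B^\vee}\varphi_B=\pi_{B^\vee}$, the only candidate is $m_L=\mu_A+\mu_B$, where
\[
\mu_A=\pi_Am\hat\varphi_A,\qquad\mu_B=\pi_{B^\vee}m\hat\varphi_B .
\]
This is the structure used in \cite[Subsection 5.3]{bou}. The defects
\[
\varepsilon_A=m\hat\varphi_A-\varphi_A\hat m_L,\qquad\varepsilon_B=m\hat\varphi_B-\varphi_B\hat m_L
\]
take values in $A^\vee$ and $B$ respectively.

We compute $(\varphi_A^\#H_A)(wv)$ from \eqref{eq:sharp}, splitting the last factor $\varphi_A(u'vu'')$ into its parts $\pi_A$ and $\alpha$. The first part contributes only when $u'$ and $u''$ are empty, and gives $\Gamma(m\hat\varphi_A(w),\pi_Av)$. For the second part, \eqref{eq:rot} and cyclicity give
\[
\Gamma\big(\mu_A(u),\alpha(u'vu'')\big)=S(\mu_A(u)u'vu'')=(-1)^{|u''|(1+|u|+|u'|+|v|)}S(u''\mu_A(u)u'v).
\]
Together with the sign in \eqref{eq:sharp}, this leaves $(-1)^{|u''|}$. The same computation applies to $\varphi_B$, with the minus sign of \eqref{eq:rot}. Therefore
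\begin{align*}
(\varphi_A^\#H_A)(wv)&=\Gamma(m\hat\varphi_A(w),\pi_Av)+S(\hat\mu_A(w)v),\\
(\varphi_B^\#H_B)(wv)&=\Gamma(m\hat\varphi_B(w),\pi_{B^\vee}v)-S(\hat\mu_B(w)v).
\end{align*}
Subtracting, and applying \eqref{eq:S} to $S(\hat m_L(w)v)$, we obtain
\begin{equation}\label{eq:defect}
(\varphi_B^\#H_B-\varphi_A^\#H_A)(wv)=\Gamma(\varepsilon_B(w),\pi_{B^\vee}v)-\Gamma(\varepsilon_A(w),\pi_Av).
\end{equation}
So \eqref{eq:HJ} is equivalent to $\varepsilon_A=\varepsilon_B=0$.

If these defects vanish, then $\hat\varphi_A\hat m_L=\hat m\hat\varphi_A$, so $\varphi_A\hat m_L^2=0$. Likewise $\varphi_B\hat m_L^2=0$. Applying $\pi_A$ and $\pi_{B^\vee}$ gives $m_L\hat m_L=0$.
\end{proof}

\begin{proposition}\label{prop:comp}
Let $F:A\to B$ and $G:B\to C$ be pre-Calabi-Yau morphisms. The two legs of $\MP(F)$ and $\MP(G)$ with target $\partial B$ are transverse, and the span given by their fibre product is isomorphic to $\MP(G\circ F)$.
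\end{proposition}
\begin{proof}
The linear part of the first leg projects onto $B^\vee$, and the image of the linear part of the second contains $B$. So the legs are transverse.

A formal map into the fibre product is a pair of formal maps $x+q$ and $y+h$, with $x,q,y,h$ taking values in $A,B^\vee,B,C^\vee$, such that $y=\beta_F\circ(x+q)$ and $q=\alpha_G\circ(y+h)$. As in \eqref{eq:rec}, these equations have a unique solution for any $x$ and $h$. So the fibre product is $A\oplus C^\vee_{G_0F_0}$, with projections $\xi_F$ and $\xi_G$, and the composite span is normal.

It is isotropic, because the pullbacks of the forms of $\partial A$ and of $\partial C$ both equal the pullback of the form of $\partial B$. Its form $S$ is therefore cyclic. It vanishes on words without outputs, since $q|_{TA}=0$. On words ending with an output it is given by \eqref{eq:comp}. Thus $S=S_{G\circ F}$, and the $A_\infty$-structures agree by Proposition \ref{prop:HJ}.
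\end{proof}

\begin{corollary}
Parts (i) and (ii) of Theorem \ref{thm:1} hold.
\end{corollary}
\begin{proof}
By Lemmas \ref{lem:iso} and \ref{lem:normal}, $\MP(\Phi)$ is a tame Lagrangian span, and its isomorphism class determines $\Phi$.

Conversely, take a tame Lagrangian span in normal form. By the same lemmas, its form $S$ is cyclic and vanishes on words without outputs. Since $\beta$ takes values in $B$, Lemma \ref{lem:tame} shows that $S$ is finite. By Proposition \ref{prop:HJ}, it is a morphism whose span is the given one. Lemma \ref{lem:tame} also gives the last assertion of (i). Part (ii) is Proposition \ref{prop:comp}.
\end{proof}

\begin{remark}
Tameness cannot be dropped in general. Take one object and zero structures, with $A=0$ and with $B$ of dimension one in every degree. Let $f_i\in B^\vee$ be dual to a generator of degree $i$. There is a cyclic form of length $2$ with $S(f_if_j)=1$ whenever $i<j$ and $i+j=-d-1$. It defines a Lagrangian span that is not tame.
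\end{remark}

\subsection{The Hom-finite case}\label{sub:fin}

\begin{definition}
The objects of $\Lag$ are the pairs $(X,\iota)$ such that $X$ is Hom-finite and cyclic, and the image of $\iota_1$ is its own orthogonal. Its morphisms are the isomorphism classes of Lagrangian spans, composed by fibre product.
\end{definition}

We check below that this composition is defined. The next lemma is a strict form of the Lagrangian description of objects in \cite{ktv}.

\begin{lemma}\label{lem:darboux}
Every object $\iota:A\to X$ of $\Lag$ is carried to the pair of a pre-Calabi-Yau structure on $A$ by an $A_\infty$-isomorphism of $A$ and a cyclic $A_\infty$-isomorphism of $X$.
\end{lemma}
\begin{proof}
Identify $A$ with the image of $\iota_1$ and choose a graded complement $Q$. Define $\lambda:Q\to A$ by $\Gamma(\lambda c,c')=-\frac12\Gamma(c,c')$ for $c,c'\in Q$. The graph of $\lambda$ is an isotropic complement of $A$. So we may assume that $X=A\oplus A^\vee$ with its natural form.

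After precomposing $\iota$ with $(\pi_A\iota)^{-1}$, we have $\iota=\id+\alpha$, where $\alpha$ takes values in $A^\vee$ and $\alpha_1=0$. The formal automorphism $\tau=\id-\alpha\hat\pi_A$ of $X$ turns $\iota$ into the inclusion of $A$. Moreover,
\[
\tau^*\Gamma=\Gamma-\pi_A^*\iota^*\Gamma=\Gamma .
\]
The structure transported along $\tau$ is thus cyclic and restricts to $A$. Its form $H$ is cyclic and vanishes on words without outputs. It is finite because $A$ is Hom-finite.
\end{proof}

\begin{corollary}
The category $\Lag$ is well defined, and Theorem \ref{thm:1}(iii) holds.
\end{corollary}
\begin{proof}
Transversality, fibre products and conditions (L1) and (L2) are invariant under the isomorphisms of Lemma \ref{lem:darboux}. Between Hom-finite pre-Calabi-Yau categories, all Lagrangian spans are tame. So parts (i) and (ii) show that composition is defined in $\Lag$ and that $\MP$ is fully faithful. The graph of a cyclic isomorphism of pairs is invertible in $\Lag$, so $\MP$ is essentially surjective.
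\end{proof}

\subsection{The case of cyclic spans}\label{sub:cyc}

Write $\omega_\Phi$ for the form \eqref{eq:omega} of $\MP(\Phi)$. Its component of length $2$ is given by $\omega_\Phi(af)=\Gamma(\Phi_1a,f)$. This is the mixed bilinear form of \cite{bou}, and its radical is $\ker\Phi_1\oplus\ker\Phi_1^\vee$. The identity $\omega_\Phi\hat m_L=0$ holds for every $\Phi$, with no goodness assumption.

By \eqref{eq:omega}, the span $\MP(\Phi)$ itself is cyclic if and only if $R_\Phi$ vanishes on all words that contain an input. It is isomorphic to a cyclic span if and only if $\omega_\Phi=\psi^*\gamma$ for an invertible formal map $\psi$ and a bilinear form $\gamma$. This last condition does not involve the $A_\infty$-structures.

Every morphism $\Phi$ factors as a morphism $A\to B_{\Phi_0}$, with the same forms $S$ and $\omega_\Phi$, followed by the strict morphism $B_{\Phi_0}\to B$ that is the identity on morphism spaces. For Theorems \ref{thm:2} and \ref{thm:3} we may therefore assume that $\Phi_0=\id$, and we do so from now on.

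\begin{definition}
An \textbf{isotopy} of $A$ is a premorphism $T:A\to A$ with $T_0=\id$ and $T_1=\id$.
\end{definition}

Both legs of an isotopy $T$ are invertible. The inverse of the left leg followed by the right leg is a formal automorphism $\tau_T$ of $\partial A$, and it preserves $\Gamma$. Apply Proposition \ref{prop:comp} to zero structures: up to isomorphism, composing $\Phi$ with $T$ composes one leg of $\MP(\Phi)$ with $\tau_T^{\pm1}$. So composition with isotopies preserves the property of being isomorphic to a cyclic span.

Invertibility of isotopies is known \cite{lv,bou-htt}. We include a proof that works in our setting.

\begin{lemma}\label{lem:isotopy}
The isotopies of $A$ form a group. Given an isotopy $T$ and a pre-Calabi-Yau structure $H$ on $A$, there is a pre-Calabi-Yau structure $H'$ such that $T:(A,H)\to(A,H')$ is an isomorphism. Then $\tau_T$ is a cyclic $A_\infty$-isomorphism.
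\end{lemma}
\begin{proof}
Suppose that $R_T$ vanishes in lengths less than $n$. By Lemma \ref{lem:lead}, composing on the left with the isotopy of remainder $-R_T^{(n)}$ removes the component of length $n$. The successive composites stabilize in each length and yield a left inverse of $T$. Hence isotopies form a group.

Transport $m$ along $\tau_T$. The result $m'$ is almost cyclic. It restricts to $A$, because both legs restrict to formal automorphisms of $A$. Let $H'$ be its form. The derivation of \eqref{eq:defect} does not use finiteness of $H'$, so \eqref{eq:HJ} holds for $H$ and $H'$.

Let $\ell$ be the linear part of the right leg. Then $\ell^{\pm1}(a+f)=a\pm\beta(f)+f$. In length $n$, equation \eqref{eq:HJ} writes $H'^{(n)}\circ\ell^{\otimes n}$ as a finite sum of contractions along trees of $S_T$ with $H$, or with the $H'^{(k)}$ for $k<n$. Such contractions of finite forms are finite, and composing with $(\ell^{-1})^{\otimes n}$ is a sum of such contractions. By induction, $H'$ is finite.

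Finally, the span of $T^{-1}$ is isomorphic to the reversed span of $T$. So $T^{-1}$ is a morphism, by Proposition \ref{prop:HJ}.
\end{proof}

\begin{proposition}\label{prop:strict}
The span $\MP(\Phi)$ is isomorphic to a cyclic span if and only if there are isotopies $U$ of $A$ and $T$ of $B$ such that $T\circ\Phi\circ U$ is strict. If $\Phi_1$ is surjective, such isotopies always exist, with $T$ the identity.
\end{proposition}
\begin{proof}
The span of a strict morphism is cyclic, so the condition is sufficient. For the converse, let $n\ge2$ and suppose that $R=R_\Phi$ vanishes in lengths less than $n$. We first prove:
\begin{equation}\label{eq:claim}
R^{(n)}\text{ vanishes on words with a letter in }\ker\Phi_1\text{ and a letter in }\ker\Phi_1^\vee .
\end{equation}
This is vacuous if $\Phi_1$ is surjective. It is clear if $n=2$, since $R^{(2)}$ has no inputs.

Let $n\ge3$ and write $\omega_\Phi=\psi^*\gamma$. After a linear change of coordinates, $\psi_0$ and $\psi_1$ are identities. Then $\gamma=\omega_\Phi^{(2)}$ has radical $N=\ker\Phi_1\oplus\ker\Phi_1^\vee$. By \eqref{eq:omega}, Lemma \ref{lem:obs} applies. On words of length $n$ with a letter in $N$, it gives
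\[
\Sigma-\Sigma t=\omega_\Phi=S_A-S_At,
\]
with $S_A$ as in the proof of Lemma \ref{lem:iso}. So $\Sigma-S_A$ is invariant under $t$ on these words. Take a word as in \eqref{eq:claim}. If we rotate a letter of $\ker\Phi_1^\vee$ to the end, both $\Sigma$ and $S_A$ vanish. If we rotate a letter of $\ker\Phi_1$ to the end, $\Sigma$ vanishes and $-S_A=R^{(n)}$. This proves \eqref{eq:claim}.

Choose a linear map $\rho:B\to A$ of degree $0$ with $\Phi_1\rho\Phi_1=\Phi_1$. Then $p=\rho\Phi_1$ and $p'=\rho^\vee\Phi_1^\vee$ are projectors of $A$ and $B^\vee$, with kernels $\ker\Phi_1$ and $\ker\Phi_1^\vee$. Put
\[
R'=R^{(n)}\circ(\id\oplus\, p')^{\otimes n},\qquad R''=R^{(n)}-R'.
\]
The form $R''$ vanishes when all outputs lie in the image of $p'$. It equals $R^{(n)}$ when some output lies in $\ker p'$. By \eqref{eq:claim}, it therefore vanishes when an input lies in $\ker p$. That is, $R''=R''\circ(p\oplus\id)^{\otimes n}$.

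Let $U_n$ and $T_n$ be the isotopies of $A$ and $B$ with remainders
\[
-R^{(n)}\circ(\id\oplus\,\rho^\vee)^{\otimes n}\qquad\text{and}\qquad-R''\circ(\rho\oplus\id)^{\otimes n}.
\]
By Lemma \ref{lem:lead}, the remainder of $T_n\circ\Phi\circ U_n$ vanishes in lengths less than $n$, and in length $n$ it is $R^{(n)}-R'-R''=0$. This premorphism has the same linear part as $\Phi$ and still satisfies the hypothesis, so we can repeat the step. The composites $U=U_2\circ U_3\circ\cdots$ and $T=\cdots\circ T_3\circ T_2$ stabilize in each length, and $T\circ\Phi\circ U$ is strict. If $\Phi_1$ is surjective, then $p'=\id$ and $R''=0$ at every step.
\end{proof}

By Lemma \ref{lem:isotopy}, $U$ and $T$ are isomorphisms of pre-Calabi-Yau categories for the transported structures. The following example completes the proof of Theorem \ref{thm:2}.

\begin{example}
Take one object and zero structures, with $A=\kk a$, $B=\kk b$ and $|a|=|b|=0$. Let $\Phi$ be the $A_\infty$-morphism whose only component is $aa\mapsto b$. It is a pre-Calabi-Yau morphism, with $\Phi_1=0$. By \eqref{eq:omega}, $\omega_\Phi\neq0$.

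Let $\partial A\xleftarrow{f}M\xrightarrow{g}\partial B$ be a cyclic span with bilinear form $\gamma$. We show that there is no formal map $u:L\to M$ with $f\circ u=\varphi_A$ and $g\circ u=\varphi_B$. Suppose there is one, and restrict $M$ to the object in its image. Then $u^*\gamma=\omega_\Phi$, so $\gamma=f_1^*\Gamma=g_1^*\Gamma$ is nonzero. Both $\partial A$ and $\partial B$ have dimension $2$, and their homogeneous lines are isotropic. Hence $f_1$ and $g_1$ are surjective, and both kernels equal the radical of $\gamma$. But $g_1u_1(a)=0$ and $f_1u_1(a)=a$, a contradiction.

There is also no quasi-isomorphism of spans $M\to L$. Since $L$ has zero differential, its linear part would be surjective. It would then have a formal section, which would be such a map $u$.
\end{example}

\subsection{General case}\label{sub:gen}

We now prove Theorem \ref{thm:3}. We combine the usual mapping path space with the algebra $E$ of Example \ref{ex:E}. The construction is a homotopical relative of the factorization of canonical relations in \cite{wei}.

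Put $X=\partial A$ and $Y=\partial B$, and let $L$ be the apex of $\MP(\Phi)$. Define
\[
Z=Y\otimes E,\qquad X'=X\oplus Z,\qquad L'=L\times_Y(Y\otimes I).
\]
Here $X'$ has the product structure and the sum of the forms. The fibre product is taken along $\varphi_B$ and the surjection $\ev_0$. Let $u:L'\to L$ and $\xi:L'\to Y\otimes I$ be its projections, and put
\[
f=(\varphi_A\circ u,\ \xi):L'\to X',\qquad g=\ev_1\circ\,\xi:L'\to Y .
\]
Let $j:L\to L'$ be the $A_\infty$-morphism with $u\circ j=\id$ and $\xi\circ j=\varphi_B\otimes1$.

\begin{proposition}\label{prop:stab}
In suitable coordinates on $L'$, the span $X'\xleftarrow{f}L'\xrightarrow{g}Y$ is cyclic. The morphism $j$ is a quasi-isomorphism and commutes with the maps to $X$ and to $Y$. Hence Theorem \ref{thm:3}(i) holds.
\end{proposition}
\begin{proof}
By Example \ref{ex:E} and the isotropy of $\MP(\Phi)$,
\[
f^*\Gamma_{X'}=u^*\varphi_B^*\Gamma_Y+\xi^*\ev_1^*\Gamma_Y-\xi^*\ev_0^*\Gamma_Y=g^*\Gamma_Y,
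\]
because $\varphi_B\circ u=\ev_0\circ\,\xi$. The map $u$ and the components of $\xi$ along $e_1$ and $\eta$ give a formal isomorphism
\[
L'\cong L\oplus\big(Y\otimes\langle e_1,\eta\rangle\big).
\]
In these coordinates $g$ is strict, so $g^*\Gamma_Y$ is concentrated in length $2$.

The kernel of the surjection $u_1$ is the acyclic complex $Y\otimes\langle e_1,\eta\rangle$. So $u$ and its section $j$ are quasi-isomorphisms. Finally, $f\circ j=(\varphi_A,\varphi_B\otimes1)$ and $g\circ j=\varphi_B$.
\end{proof}

\begin{proposition}
Theorem \ref{thm:3}(ii) holds.
\end{proposition}
\begin{proof}
Assume that $A$ and $B$ are Hom-finite, so that $X'$ is Hom-finite and cyclic. We factor $\MP(\Phi)$ in $\Lag$.

Since $g_1$ is surjective, $C=L'\times_YB$ exists. Let $\iota:C\to X'$ be the map induced by $f$. Then $\iota^*\Gamma_{X'}$ is a pullback of $\Gamma_Y|_B=0$. The map $f_1$ is injective: if $\xi_1$ and $(\varphi_A)_1u_1$ kill a vector, then so does $(\varphi_B)_1u_1$, and hence so does $u_1$. Let $s=\dim{}_xY_y=\dim{}_yY_x$. Then
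\[
\dim{}_xC_y=\dim{}_xL_y+2s-\dim{}_xB^\vee_y=\dim{}_xA_y+2s .
\]
It follows that $\dim{}_xC_y+\dim{}_yC_x=\dim{}_xX'_y$. So $(X',\iota)$ is an object of $\Lag$. By construction, $L'$ is a Lagrangian span from $(X',C)$ to $(Y,B)$.

Now let $M=X\oplus(Y\otimes D)$, with its projection to $X$ and its inclusion in $X'$. This span is isotropic, since the form of $Z$ vanishes on $Y\otimes D$.

We check that $M$ is transverse to $\iota$. The $Z$-components of the image of $\iota_1$ include $Y\otimes\eta$, $B\otimes e_1$ and $(\varphi_B)_1(L)\otimes e_0$. We have $e_0\equiv-e_1$ modulo $D$, and $B+(\varphi_B)_1(L)=Y$. So these components span $Z$ modulo $Y\otimes D$, as required. In particular, $M$ is also transverse to $f$.

A formal map into $M\times_{X'}L'$ is a formal map into $L'$ whose $\xi$-component takes values in $Y\otimes(I\cap D)=Y\otimes1$. Such a map factors uniquely through $j$. Hence $j$ identifies $L$ with $M\times_{X'}L'$, compatibly with the maps to $X$ and $Y$. Consequently
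\[
M\times_{X'}C\cong L\times_YB=A .
\]
Thus $M$ is a Lagrangian span from $(X,A)$ to $(X',C)$, and its composite with $L'$ is $\MP(\Phi)$.

By Lemma \ref{lem:darboux} and Theorem \ref{thm:1}, $C$ has a pre-Calabi-Yau structure with $X'\cong\partial C$, and $M$ and $L'$ are the spans of morphisms $J$ and $\Pi$ with $\Pi\circ J=\Phi$. The linear parts of $J$ and $\Pi$ are the restrictions of $j_1$ and $g_1$. So $J_1$ is injective and $\Pi_1$ is surjective. The complexes $A$ and $C$ are the kernels of the surjections $L\to Y/B$ and $L'\to Y/B$, and the quasi-isomorphism $j_1$ commutes with these surjections. By the five lemma, $J_1$ is a quasi-isomorphism.

Finally, Proposition \ref{prop:strict} gives an isotopy $U$ of $C$ such that $\Pi\circ U$ is strict. Using Lemma \ref{lem:isotopy}, we transport the structure of $C$ along $U^{-1}$ and replace $(J,\Pi)$ by $(U^{-1}\circ J,\Pi\circ U)$.
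\end{proof}

\begin{remark}
Hom-finiteness is used in the last proof to identify $X'$ with $\partial C$. We do not know whether the factorization exists without it in positive characteristic.
\end{remark}

\begin{thebibliography}{99}
\bibitem{bou} M. Boucrot, \emph{Morphisms of pre-Calabi-Yau categories and morphisms of cyclic $A_\infty$-categories}, arXiv:2304.13661.
\bibitem{bou-htt} M. Boucrot, \emph{Homotopy Transfer Theorem and minimal models for pre-Calabi-Yau categories}, arXiv:2306.10610.
\bibitem{bou-htpy} M. Boucrot, \emph{Homotopy theory of pre-Calabi-Yau morphisms}, arXiv:2405.20854.
\bibitem{cdw} A. S. Cattaneo, B. Dherin and A. Weinstein, \emph{Symplectic microgeometry I: micromorphisms}, arXiv:0905.3574; \emph{II: generating functions}, arXiv:1103.0672.
\bibitem{cl} C.-H. Cho and S. Lee, \emph{Notes on Kontsevich-Soibelman's theorem about cyclic A-infinity algebras}, arXiv:1002.3653.
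\bibitem{fh} D. Fern\'andez and E. Herscovich, \emph{Cyclic $A_\infty$-algebras and double Poisson algebras}, J. Noncommut. Geom. 15 (2021), 241--278.
\bibitem{hlv} E. Hoffbeck, J. Leray and B. Vallette, \emph{Simplicial properadic homotopy}, arXiv:2505.22004.
\bibitem{jac} N. Jacobson, \emph{Lectures in Abstract Algebra II: Linear Algebra}, Van Nostrand, 1953.
\bibitem{kaj} H. Kajiura, \emph{Noncommutative homotopy algebras associated with open strings}, Rev. Math. Phys. 19 (2007), 1--99.
\bibitem{ktv} M. Kontsevich, A. Takeda and Y. Vlassopoulos, \emph{Pre-Calabi-Yau algebras and topological quantum field theories}, arXiv:2112.14667.
\bibitem{lh} K. Lef\`evre-Hasegawa, \emph{Sur les $A_\infty$-cat\'egories}, thesis, Universit\'e Paris 7, 2003.
\bibitem{lv} J. Leray and B. Vallette, \emph{Pre-Calabi--Yau algebras and homotopy double Poisson gebras}, arXiv:2203.05062.
\bibitem{vor} Th. Voronov, \emph{Microformal geometry and homotopy algebras}, arXiv:1411.6720.
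\bibitem{wei} A. Weinstein, \emph{A note on the Wehrheim-Woodward category}, arXiv:1012.0105.
\end{thebibliography}

\end{document}
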